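# Hamiltonian Simulation via Product Formulas of Nearly Optimal Length

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines, up to doubly logarithmic factors, how many exponentials a product formula needs to simulate a sum of a fixed number of Hamiltonians over a long time and to high precision. Let $H=\sum_{j=1}^L H_j$, $T=t\sum_j\|H_j\|$ and $\ell\approx\ln(T/\epsilon)$. We construct an explicit product formula with real coefficients that approximates $e^{-iHt}$ to error $\epsilon$ with $O(L(T+\ell)\,\ell\ln^3\ell)$ exponentials. For long times, the overhead above linear cost is therefore $\ell^{1+o(1)}$. Suzuki's formulas give $e^{O(\sqrt\ell)}$, and the recent construction of Murota, Dai and Koczor gives $\ell^{4/3+o(1)}$. We then prove that the exponent $1$ is optimal. When $\epsilon=O(1/T)$, every product formula whose coefficients depend on the Hamiltonian only through norm bounds needs $\Omega(T\ell/\ln\ell)$ exponentials, already for two terms acting on one qubit. In particular, such formulas cannot attain the additive cost $O(T+\ln(1/\epsilon))$ of quantum signal processing.

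## Introduction

Predicting how a quantum system evolves is one of the central tasks proposed for a quantum computer. For a time-independent Hamiltonian, the task is to implement $e^{-iHt}$. Usually $H$ is a sum of terms $H_1,\dots,H_L$ whose individual evolutions are easy to implement. Lloyd [9] showed that alternating between these evolutions gives an efficient simulation. The resulting circuits, called product formulas, need no auxiliary qubits, and their cost is the number $N_{\exp}$ of exponentials they contain.

Suzuki [14] constructed product formulas of every order, and Berry, Ahokas, Cleve and Sanders [1] analyzed their cost. Following that analysis, Lopez-Cerezo [10] proves that, with $\tau=t\max_j\|H_j\|$ and a suitably chosen order,
$$
N_{\exp}\le 25\,L^2\tau\;5^{2\sqrt{\log_5(L\tau/\epsilon)+1}} .
$$
That work also points out that product formulas had not reached the optimal dependence on $t$ and $\epsilon$ achieved by algorithms with auxiliary qubits [11].

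A major advance came in November 2026, when Murota, Dai and Koczor [12] made the overhead polylogarithmic. For fixed $L$, and with $T$ and $\ell$ as in the abstract, their Theorem 1(a) gives
$$
N_{\exp}=O\big((T\ell^{4/3}+\ell^2)\ln^2\ell\big).
$$
To our knowledge, this is the best previous bound for general Hamiltonians.

Our goal is to find the correct exponent of $\ell$ at long times. The table summarizes the results for fixed $L$.

| Source | Number of exponentials |
|---|---|
| Suzuki's formulas [1, 10] | $T\,e^{O(\sqrt\ell)}$ |
| Polygon formulas [12] | $O((T\ell^{4/3}+\ell^2)\ln^2\ell)$ |
| Theorem 1, every $T$ | $O((T\ell+\ell^2)\ln^3\ell)$ |
| Theorem 1, $T\le\ell^{3/4}$ | $O(\ell^2)$ |
| Theorem 2, $T\ge L$ and $\epsilon=O(1/T)$ | $\Omega(T\ell/\ln\ell)$ |

The upper bound uses the polygon cancellation identity of [12]. We add a formula for fractional powers of an arbitrary time step. This allows the construction to be applied twice, with the output of the first application serving as the time step of the second. The lower bound is independent of the construction and comes from a rank argument.

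Chapter 1 fixes notation and lists standard estimates. Chapter 2 proves the upper bound and Chapter 3 the lower bound. Chapter 4 discusses related work and the questions that remain open.

# 1. Preliminaries

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_1$ for the trace norm. Throughout, $L\ge2$. In Chapters 2 and 3, the constants hidden in $O(\cdot)$ are absolute.

**Definition 1.** A *product formula* $W$ of *length* $N$ is a list of indices $j_1,\dots,j_N\in\{1,\dots,L\}$ and real coefficients $\theta_1,\dots,\theta_N$. Given complex square matrices $A_1,\dots,A_L$ and $h\in\mathbb C$, we write
$$
W(h)=e^{h\theta_1A_{j_1}}\cdots e^{h\theta_NA_{j_N}},\qquad A=A_1+\dots+A_L .
$$
The formula is *consistent* if the coefficients of each $A_j$ add up to $1$. It is *symmetric* if $W(h)W(-h)=I$ for all $h$ and all matrices.

Products and inverses of product formulas are again product formulas. Indexed products are ordered from left to right.

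**Definition 2.** The tuple $(A_1,\dots,A_L)$ is *admissible* if $\sum_j\|A_j\|\le1$. It is *anti-Hermitian* if $A_j^\dagger=-A_j$ for every $j$.

If $\lambda\ge\sum_j\|H_j\|$, the matrices $A_j=-iH_j/\lambda$ form an admissible anti-Hermitian tuple, and $e^{-iHt}=e^{TA}$ with $T=\lambda t$.

**Definition 3.** We denote by $N^*(L,\tau,\epsilon)$ the least length of a product formula such that
$$
\Big\|e^{-i\theta_1H_{j_1}}\cdots e^{-i\theta_NH_{j_N}}-e^{-i\tau(H_1+\dots+H_L)}\Big\|\le\epsilon \tag{1}
$$
for all Hermitian matrices $H_1,\dots,H_L$ of norm at most $1$.

The earlier bounds quoted in the Introduction are upper bounds on $N^*$, with $T=L\tau$.

We use Cauchy's estimate and the Schwarz lemma for matrix-valued functions. The latter says that if $f$ is analytic on $|z|\le\rho$, is bounded there by $C$, and vanishes to order $m$ at $0$, then $\|f(z)\|\le C(|z|/\rho)^m$. When $\|X-I\|<1$, we define $\log X$ by its power series and put $X^z=e^{z\log X}$.

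**Lemma 1.**

1. If $\|X-I\|,\|Y-I\|\le\frac12$, then $\|\log X-\log Y\|\le2\|X-Y\|$.
2. If $\|e^{sA}\|\le e$ for $-T\le s\le T$, then $\|e^{-TA}e^{T(A+E)}-I\|\le\exp(e^2T\|E\|)-1$.
3. A $d\times d$ matrix whose entries have modulus at most $\mu$ has trace norm at most $d^{3/2}\mu$.
4. If $\Gamma$ is a $d\times d$ matrix and $c>0$, then $\|cI-\Gamma\|_1\ge c\,(d-\operatorname{rank}\Gamma)$.

*Proof.* For part 1, insert $\|(X-I)^k-(Y-I)^k\|\le k2^{1-k}\|X-Y\|$ in the series. For part 2, the function $V(s)=e^{-sA}e^{s(A+E)}$ solves $V'=e^{-sA}Ee^{sA}V$, and we bound its Dyson series term by term. For part 3, the trace norm is at most $\sqrt d$ times the Frobenius norm. For part 4, take the trace of $(cI-\Gamma)P$, where $P$ is the orthogonal projection onto $\ker\Gamma$. ∎

# 2. Short Product Formulas

## 2.1 Introduction

This chapter proves the following result.

**Theorem 1.** Let $T>0$, $0<\epsilon<1$ and $\ell=\max\{3,\ln((1+T)/\epsilon)\}$. There is an explicit product formula $W$, depending only on $L$, $T$ and $\epsilon$, such that $\|W(1)-e^{TA}\|\le\epsilon$ for every admissible anti-Hermitian tuple. Its length satisfies
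$$
N_{\exp}=O\big(L\,(T+\ell)\,\ell\ln^3\ell\big).
$$
If $T\le\ell^{3/4}$, one can take $N_{\exp}=O(L\ell^2)$.

**Remark 1.** If $T>\ell^{3/4}$, then $T+\ell\le2T\ell^{1/4}$. The two estimates together therefore give $O(L(T\ell^{4/3}+\ell^2))$ for every $T$. Thus Theorem 1 improves the bound of [12] by at least a factor of order $\ln^2\ell$ at all times, and by a factor $\ell^{1/3}/\ln\ell$ when $T\ge\ell$.

The starting point is a step $S(h)\approx e^{hA}$. The matrices $S(h)^{T/h}$ depend analytically on $h$ and tend to $e^{TA}$ as $h\to0$. Section 2.2 recovers this limit from an alternating product of values at nonzero $h$. The exponents $T/h$ that occur are not integers, and Section 2.3 implements their fractional parts.

## 2.2 Polygon Cancellation

The cancellation in the next lemma is due to Murota, Dai and Koczor [12]. Its nodes are those of Uhrig's decoupling sequence [17]. We include a proof, together with the quantitative estimate that we need.

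**Lemma 2.** Let $G$ be analytic on $|z|\le\rho$, with $G(0)=I$ and $\|G(z)-I\|\le\frac12$. Let $m\ge1$ and $c_k=\sin^2\frac{\pi k}{2m}$. Then, for $|z|\le\rho/2$,
$$
\Big\|\prod_{k=1}^{2m-1}G(c_kz)^{(-1)^{k+1}}-I\Big\|\le7\Big(\frac{2|z|}{\rho}\Big)^m .
$$

*Proof.* Define
$$
P(\vartheta,z)=\prod_{k=1}^{2m}G\Big(z\,\frac{1-\cos(\vartheta+k\pi/m)}2\Big)^{(-1)^{k+1}}=I+\sum_{p\ge1}P_p(\vartheta)z^p .
$$
Since $c_{2m}=0$, the product in the statement is $P(0,z)$. Each $P_p$ is a trigonometric polynomial of degree at most $p$. At $\vartheta=-\pi/(2m)$, the factors with indices $k$ and $2m+1-k$ are inverse to each other. The product then collapses to $I$, so every $P_p$ vanishes at this angle.

Suppose that $p<m$ is the least index with $P_p\not\equiv0$. Replacing $\vartheta$ by $\vartheta+2\pi/m$ permutes the factors cyclically. This conjugates $P$ by a series $I+O(z)$ and so leaves $P_p$ unchanged. A trigonometric polynomial of degree less than $m$ with period $2\pi/m$ is constant. Since $P_p$ has a zero, it vanishes identically, which is a contradiction. Hence $P(0,z)-I$ vanishes to order $m$.

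On $|z|\le\rho/2$ we have $\|G'\|\le1/\rho$ and $\|G^{-1}\|\le2$. Therefore
$$
\|G(c_{2i-1}z)G(c_{2i}z)^{-1}-I\|\le|c_{2i-1}-c_{2i}|,\qquad 1\le i\le m .
$$
The sequence $c_k$ rises to $1$ and then falls to $0$, so these bounds add up to at most $2$. It follows that $\|P(0,z)-I\|\le e^2-1<7$. The Schwarz lemma completes the proof. ∎

## 2.3 Fractional Powers of a Step

Consider a sequence of steps whose size grows slowly from $0$ to its full value. We will show that shifting the sampling points of this ramp by $\xi$ has the same effect as appending $\xi$ full steps.

Nonuniform steps are also used in [12] to obtain a continuous step parameter. Our ramp is a double exponential map of the kind introduced in [15], and the contour argument is modeled on the analysis of the trapezoidal rule [16].

For $w\ge1$, put
$$
\varphi(x)=\frac1{1+\exp(-\sinh(x/w))},\qquad J=\lceil w\ln(40w)\rceil+1 .
$$

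**Lemma 3.** Let $g$ be a matrix-valued analytic function on $|y|\le2$, with $g(0)=I$ and $\|g'(y)\|\le\frac1{10}$. Suppose that $\|g(y)^{\pm1}\|\le e^{w/(2J)}$ for $0\le y\le1$. Define
$$
\Phi(x)=\prod_{k=-J}^{J-1}g(\varphi(x+k)).
$$
Then, for every $\xi\in[-\frac12,\frac12]$,
$$
\big\|g(1)^{-\xi}\,\Phi(0)^{-1}\Phi(\xi)-I\big\|\le e^{-w}.
$$

*Proof.* We show that $M(x)=\Phi(x)g(1)^{-x}$ is almost periodic and grows slowly in the imaginary direction. This will force it to be almost constant.

*Step 1: the ramp in a strip.* Let $x/w=a+ib$ with $a\ge0$ and $|b|\le1$, and put $\zeta=\sinh(x/w)$. Then
$$
\operatorname{Re}\zeta\ge\tfrac12\sinh a,\qquad |\operatorname{Im}\zeta|\le0.85\cosh a .
$$
If $|\operatorname{Im}\zeta|\le\pi/2$, then $\operatorname{Re}e^{-\zeta}\ge0$, so $|1+e^{-\zeta}|\ge1$. Otherwise $\cosh a>1.84$, which gives $\sinh a>1.5$ and $|e^{-\zeta}|<\frac12$. In both cases $|1+e^{-\zeta}|\ge\frac12$.

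Since $\varphi(-x)=1-\varphi(x)$, the function $\varphi$ is analytic and bounded by $2$ on the whole strip $|\operatorname{Im}x|\le w$. Put
$$
d(x)=2\exp\big(-\tfrac12\sinh(|\operatorname{Re}x|/w)\big).
$$
In the strip, we have $|\varphi(x)-1|\le d(x)$ when $\operatorname{Re}x\ge0$, and $|\varphi(x)|\le d(x)$ when $\operatorname{Re}x\le0$. Using $\sinh a\ge a$ and comparing the sum with an integral,
$$
\sum_{k\in\mathbb Z}d(x+k)\le2(1+4w)\le10w .
$$

*Step 2: growth.* Comparing each factor with $g(0)$ or $g(1)$ gives
$$
\|g(\varphi(x+k))\|\le\exp\Big(\frac w{2J}+\frac{d(x+k)}{10}\Big).
$$
Hence every subproduct of $\Phi(x)$ has norm at most $e^{2w}$ in the strip. Also $\|g(1)-I\|\le\frac1{10}$, so $\|\log g(1)\|\le\frac19$ and $\|g(1)^{-1}\|\le\frac{10}9$. For $|\operatorname{Re}x|\le1$ and $|\operatorname{Im}x|\le w$, we obtain
$$
\|g(1)^{-x}\|\le e^{w/4},\qquad \|M(x)\|\le e^{9w/4}.
$$

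*Step 3: approximate periodicity.* Take $x$ in the same region, and let $\Psi$ be $\Phi(x)$ without its first factor. Then
$$
M(x+1)-M(x)=\Big[\Psi\big(g(\varphi(x+J))g(1)^{-1}-I\big)-\big(g(\varphi(x-J))-I\big)\Psi\Big]g(1)^{-x}.
$$
We have $|\operatorname{Re}(x\pm J)|\ge w\ln(40w)$, and therefore $d(x\pm J)\le2e^{-9w}$. It follows that
$$
\|M(x+1)-M(x)\|\le e^{9w/4}\big(\tfrac19+\tfrac1{10}\big)\,2e^{-9w}\le e^{-6w}.
$$

*Step 4: a contour integral.* Let $\mathcal R$ be the rectangle $\frac{\xi-1}2\le\operatorname{Re}x\le\frac{\xi+1}2$, $|\operatorname{Im}x|\le w$. Consider the $1$-periodic function
$$
\kappa(x)=\pi\cot\pi(x-\xi)-\pi\cot\pi x=\frac{\pi\sin\pi\xi}{\sin\pi(x-\xi)\,\sin\pi x}.
$$
By the residue theorem,
$$
M(\xi)-M(0)=\frac1{2\pi i}\oint_{\partial\mathcal R}M(x)\kappa(x)\,dx .
$$
On the vertical sides, the real parts of $x$ and $x-\xi$ are at distance at least $\frac14$ from the integers. Hence $|\kappa(x)|\le2\pi/\cosh(2\pi\operatorname{Im}x)$ there. These sides have opposite orientations, so by Step 3 their joint contribution has norm at most $\frac12e^{-6w}$.

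On the horizontal sides, $|\kappa|\le\pi/\sinh^2(\pi w)$. By Step 2, they contribute at most $e^{9w/4}/\sinh^2(\pi w)$. Adding the two contributions gives $\|M(\xi)-M(0)\|\le5e^{-4w}$.

Finally,
$$
g(1)^{-\xi}\Phi(0)^{-1}\Phi(\xi)-I=g(1)^{-\xi}\,\Phi(0)^{-1}\big(M(\xi)-M(0)\big)\,g(1)^{\xi}.
$$
Since $\|\Phi(0)^{-1}\|\le e^w$, the right-hand side has norm at most $5e^{1/9}e^{-3w}\le e^{-w}$. ∎

Thus a fractional power costs $4J=O(w\ln(40w))$ factors $g(y)^{\pm1}$, all with real $y\in(0,1)$.

## 2.4 Simulating One Time Interval

We now combine the two lemmas. Case (b) below allows matrices that are not anti-Hermitian. It is what will let us use the resulting formula as a new step.

**Proposition 1.** Let $S$ be a symmetric consistent product formula of length $B$. Let $T>0$ and $0<R\le\frac14$. Suppose that, for every admissible tuple and all complex $|h|\le R$,
$$
\|S(h)-e^{hA}\|\le\delta|h|,\qquad\text{where}\quad\delta\max\{1,T\}\le\tfrac1{40}. \tag{2}
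$$
Let $\ell\ge3$, $0<\Delta\le R/100$ and $m=\lceil\ell/\ln(R/\Delta)\rceil$. Then there is a product formula $W$ of length
$$
O\big(B\,m\,(T/\Delta+\ell)\ln\ell\big)
$$
such that $\|W(1)-e^{TA}\|\le e^{-\ell}$ for an admissible tuple in each of the following cases:

(a) the tuple is anti-Hermitian;

(b) the tuple is arbitrary, $T\le1$ and $\Delta\le1/(8\ln(360\ell))$.

*Proof.* Note that $m\le\ell$, and that in both cases $\|e^{sA}\|\le e$ for $-T\le s\le T$.

*The analytic family.* For $|h|\le R$, both $e^{hA}$ and $S(h)$ lie within $2|h|\le\frac12$ of $I$. Hence
$$
K(h)=h^{-1}\log S(h)
$$
is analytic on this disc. Consistency gives $K(0)=A$, and symmetry makes $K$ even. By Lemma 1(1), $\|K(h)-A\|\le2\delta$. We can therefore write
$$
F(h):=e^{TK(h)}=e^{TA}G(h^2),
$$
where $G$ is analytic on $|z|\le R^2$ and $G(0)=I$. By Lemma 1(2),
$$
\|G(z)-I\|\le\exp(2e^2/40)-1<\tfrac12 .
$$
In particular, $\|F(h)^{\pm1}\|\le2e<6$.

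*Cancellation.* Put $h_k=\Delta\sin\frac{\pi k}{2m}$ for $1\le k\le2m-1$. In the alternating product of the $F(h_k)$, all factors $e^{\pm TA}$ cancel except the first. Since $2\Delta/R\le\frac1{50}$, Lemma 2 gives
$$
\Big\|\prod_{k=1}^{2m-1}F(h_k)^{(-1)^{k+1}}-e^{TA}\Big\|\le7e\Big(\frac{2\Delta^2}{R^2}\Big)^m\le\frac12\Big(\frac\Delta R\Big)^m\le\frac12e^{-\ell}. \tag{3}
$$

*Implementation.* Write $T/h_k=n_k+\xi_k$, where $n_k\ge0$ is an integer and $|\xi_k|\le\frac12$. Then $F(h_k)=S(h_k)^{n_k}S(h_k)^{\xi_k}$. We apply Lemma 3 with $w=9\ell$ and $g(y)=S(h_ky)$, after checking its hypotheses.

On $|y|\le4$ we have $\|g(y)-I\|\le8\Delta$. Cauchy's estimate then gives $\|g'\|\le4\Delta<\frac1{10}$ on $|y|\le2$. In case (a), $g(y)$ is unitary for real $y$. In case (b), we use $g(y)^{-1}=S(-h_ky)$ and $J\le2w\ln(40w)$ to get
$$
\|g(y)^{\pm1}\|\le e^{2\Delta}\le e^{w/(2J)},\qquad0\le y\le1 .
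$$

Let $\Phi_k$ be the product supplied by Lemma 3, and define
$$
\widetilde F_k=S(h_k)^{n_k}\,\Phi_k(0)^{-1}\Phi_k(\xi_k),\qquad W(1)=\prod_{k=1}^{2m-1}\widetilde F_k^{\,(-1)^{k+1}} .
$$
This is a product formula whose coefficients are real and independent of the tuple.

By Lemma 3, $\|F(h_k)^{-1}\widetilde F_k-I\|\le e^{-w}$. Consequently $\|\widetilde F_k^{\pm1}-F(h_k)^{\pm1}\|\le12e^{-w}$ and $\|\widetilde F_k^{\pm1}\|\le12$. Replacing the factors in (3) one at a time changes the product by at most
$$
(2m-1)\,12^{2m-1}e^{-w}\le e^{7m-w}\le e^{-2\ell}.
$$
The total error is therefore at most $e^{-\ell}$.

*Length.* For $k\le m$ we have $\sin\frac{\pi k}{2m}\ge k/m$. The number of copies of $S$ in $W$ is thus
$$
\sum_{k=1}^{2m-1}(n_k+4J)\le\frac{2mT}{\Delta}(1+\ln m)+2m(4J+1).
$$
Since $m\le\ell$ and $J=O(\ell\ln\ell)$, the stated length follows. ∎

**Observation 1.** To make the fractional powers no more expensive than the integer powers, we want $T/\Delta$ to be of order $\ell$. For a second-order step, condition (2) requires $T\Delta^2=O(1)$. These two requirements lead to $\Delta\sim\ell^{-1/3}$ and reproduce the exponent $4/3$ of [12]. To keep $\Delta$ constant, we need a step with error $O(1/\ell)$. This accuracy is very modest compared with $e^{-\ell}$, and Proposition 1 itself provides it cheaply.

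## 2.5 Applying the Construction Twice

The first application starts from Suzuki's fourth-order formula.

**Proposition 2.** Let $\ell\ge3$ and $0<T\le\ell^{3/4}$. There is a product formula $W$ of length $O(L\ell^2)$ with $\|W(1)-e^{TA}\|\le e^{-\ell}$ for every admissible anti-Hermitian tuple. If $T=1$, the estimate holds for every admissible tuple.

*Proof.* Let
$$
S_2(h)=e^{hA_1/2}\cdots e^{hA_L/2}\,e^{hA_L/2}\cdots e^{hA_1/2},\qquad
S_4(h)=S_2(sh)^2\,S_2((1-4s)h)\,S_2(sh)^2,
$$
with $s=1/(4-4^{1/3})$. The formula $S_4$ is symmetric and consistent, and it has length $10L$. Its Taylor series agrees with that of $e^{hA}$ through degree $4$ [14].

The absolute values of the coefficients of each $A_j$ add up to $4s+|1-4s|<3$. For an admissible tuple and $|h|\le\frac14$, bounding both Taylor tails gives
$$
\|S_4(h)-e^{hA}\|\le2\,\frac{(3|h|)^5}{5!}\,e^{3|h|}\le9|h|^5 .
$$
Choose $R=\ell^{-3/16}/6$ and $\Delta=\ell^{-1/4}/600$. Then (2) holds with $\delta=9R^4=\ell^{-3/4}/144$. Moreover,
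$$
R/\Delta=100\,\ell^{1/16},\qquad 8\ln(360\ell)\le48+32\ell^{1/4}\le1/\Delta .
$$
Proposition 1 therefore applies, including case (b) when $T=1$. Since $m=O(\ell/\ln\ell)$ and $T/\Delta=O(\ell)$, the length is $O(L\ell^2)$. ∎

To serve as a step, this formula must be made exactly consistent and symmetric.

**Proposition 3.** For every $\ell\ge3$ there is a symmetric consistent product formula $S$ of length $O(L\ln^2\ell)$ such that
$$
\|S(h)-e^{hA}\|\le\frac{|h|}{40\ell}
$$
for every admissible tuple and all complex $|h|\le1$.

*Proof.* Put $\delta_0=1/(5600\ell)$. Apply Proposition 2 with $T=1$ and with $\ln(1/\delta_0)$ in place of $\ell$. We obtain a formula $W_0$ of length $O(L\ln^2\ell)$ with $\|W_0(1)-e^A\|\le\delta_0$ on all admissible tuples.

Let $\gamma_j$ be the sum of the coefficients of $A_j$ in $W_0$. Take the scalar tuple with $A_j=1$ and all other entries zero. It gives $|e^{\gamma_j}-e|\le\delta_0$, and hence $|\gamma_j-1|\le\delta_0$. The formula
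$$
W_1(h)=W_0(h)\prod_{j=1}^Le^{h(1-\gamma_j)A_j}
$$
is consistent, and on admissible tuples it satisfies
$$
\|W_1(1)-e^A\|\le\delta_0+(e+\delta_0)(e^{\delta_0}-1)\le9\delta_0 .
$$

Now define $S(h)=W_1(h/2)\,W_1(-h/2)^{-1}$, which is symmetric and consistent. For complex $|h|\le1$, the tuples $(\pm hA_j/2)_j$ are admissible. Thus $X_\pm=W_1(\pm h/2)$ lies within $9\delta_0$ of $E_\pm=e^{\pm hA/2}$. Since $\|E_-^{-1}\|<2$, we have $\|X_-^{-1}\|\le4$. The identity
$$
S(h)-e^{hA}=\big[(X_+-E_+)+e^{hA}(E_--X_-)\big]X_-^{-1}
$$
then bounds the error by $36(1+e)\delta_0\le140\delta_0=1/(40\ell)$. The error vanishes at $h=0$, so the Schwarz lemma supplies the factor $|h|$. ∎

*Proof of Theorem 1.* Since $e^{-\ell}\le\epsilon$, the statement for $T\le\ell^{3/4}$ is Proposition 2.

For general $T$, divide the evolution into $b=\lceil T/\ell\rceil$ intervals of duration $T/b\le\ell$. On each interval, apply Proposition 1(a) to the step of Proposition 3, with $R=\frac14$ and $\Delta=\frac1{400}$. Condition (2) holds with $\delta=1/(40\ell)$. Each interval is simulated with error at most $e^{-\ell}$ by a formula of length
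$$
O(L\ln^2\ell\cdot\ell\cdot\ell\cdot\ln\ell)=O(L\ell^2\ln^3\ell).
$$
These formulas are unitary, so the total error is at most $be^{-\ell}\le(1+T)e^{-\ell}\le\epsilon$. Multiplying the length by $b\le T/\ell+1$ gives the result. ∎

# 3. A Lower Bound for Product Formulas

## 3.1 Introduction

We now show that the factor $\ell$ multiplying $T$ is nearly unavoidable. We assume nothing about the order or structure of the formula, or about the signs and sizes of its coefficients.

**Theorem 2.** Let $L\ge2$, $\tau\ge1$ and $0<\epsilon\le\min\{e^{-40},1/(L^3\tau)\}$. Put $\Lambda=\ln(1/\epsilon)$. Every product formula that satisfies (1) for all $2\times2$ Hermitian matrices of norm at most $1$ has length
$$
N_{\exp}\ge\frac{L^2\tau\,\Lambda}{4000\,\ln(L\Lambda)} .
$$

The proof counts the exponentials of each term separately. We first turn the accuracy of the formula into an estimate for a scalar exponential sum. From that sum we then build a matrix that is close to a multiple of the identity and whose rank is bounded by the number of summands.

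## 3.2 Testing the Formula on One Qubit

The first-order expansion below is similar to the filter functions used in dynamical decoupling [17]. We expand in the angle between two rotation axes, which keeps the remainder independent of the sizes of the coefficients.

**Lemma 4.** Suppose that a product formula satisfies (1), with $\epsilon\le1$, for all $2\times2$ Hermitian matrices of norm at most $1$. Fix $j$, and let $n$ be the number of exponentials of $H_j$ in the formula. Then there are signs $\sigma_\nu$ and real numbers $t_\nu,u_\nu$, for $1\le\nu\le2n$, such that
$$
\Big|\sum_{\nu=1}^{2n}\sigma_\nu e^{i(\omega t_\nu+yu_\nu)}-iy\int_0^\tau e^{i\omega s}\,ds\Big|\le\eta:=5\epsilon^{2/3}(n+\tau+1) \tag{4}
$$
for all real $|\omega|\le L-1$ and $|y|\le1$.

*Proof.* Let $X,Y,Z$ be the Pauli matrices and put $x=\omega-y$. For real $\vartheta$, choose
$$
H_j=\frac y2\,e^{-i\vartheta Y/2}Ze^{i\vartheta Y/2}=\frac y2(Z\cos\vartheta+X\sin\vartheta),\qquad
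H_l=\frac{xZ}{2(L-1)}\quad(l\ne j).
$$
All these matrices have norm at most $1$, because $|x|\le L\le2(L-1)$. After merging neighboring exponentials of the $H_l$ with $l\neq j$, the formula becomes
$$
W(\vartheta)=e^{-i\alpha_{n+1}xZ/2}\,e^{-i\beta_nH_j}\,e^{-i\alpha_nxZ/2}\cdots e^{-i\beta_1H_j}\,e^{-i\alpha_1xZ/2}.
$$
The real numbers $\alpha_k,\beta_k$ do not depend on $x$, $y$ or $\vartheta$. The exact evolution is $U(\vartheta)=e^{-i\tau(xZ/2+H_j)}$.

Let $f(\vartheta)=\langle0|W(\vartheta)-U(\vartheta)|1\rangle$, so that $|f|\le\epsilon$. Conjugation by $Z$ replaces $\vartheta$ by $-\vartheta$, and hence $f$ is odd.

The angle enters $W$ through $2n$ factors $e^{\pm i\vartheta Y/2}$, and all other factors are unitary. The Leibniz rule gives $\|W'''\|\le n^3$. Duhamel's formula gives $\|U'\|\le\tau$ and $\|U'''\|\le\tau^3+3\tau^2+\tau$. Thus $|f'''|\le\Theta^3$, where $\Theta=n+\tau+1$. Taylor's theorem at $\vartheta=\epsilon^{1/3}/\Theta$ yields
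$$
|f'(0)|\le\frac\epsilon\vartheta+\frac{\Theta^3\vartheta^2}6=\frac76\,\epsilon^{2/3}\Theta .
$$
The matrices $W(0)$ and $U(0)$ are diagonal unitaries at distance at most $\epsilon$. Therefore
$$
\big|\langle0|W(0)^\dagger W'(0)-U(0)^\dagger U'(0)|1\rangle\big|\le|f'(0)|+\epsilon\tau\le\frac\eta2 . \tag{5}
$$

It remains to compute these two entries. Put $a_k=\alpha_1+\dots+\alpha_k$ and $b_k=\beta_1+\dots+\beta_k$, with $b_0=0$. Using Duhamel's formula and $\langle0|e^{isZ/2}Xe^{-isZ/2}|1\rangle=e^{is}$, we find
$$
\langle0|W(0)^\dagger W'(0)|1\rangle=-\frac{iy}2\sum_{k=1}^n\int_{b_{k-1}}^{b_k}e^{i(xa_k+ys)}ds
=-\frac12\sum_{k=1}^n\big(e^{i(xa_k+yb_k)}-e^{i(xa_k+yb_{k-1})}\big)
$$
and
$$
\langle0|U(0)^\dagger U'(0)|1\rangle=-\frac{iy}2\int_0^\tau e^{i\omega s}ds .
$$
Take as $(t_\nu,u_\nu)$ the points $(a_k,b_k-a_k)$ with sign $+1$ and the points $(a_k,b_{k-1}-a_k)$ with sign $-1$. Then (5) is exactly (4). ∎

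## 3.3 The Rank Argument

A moment matrix of a sum of $2n$ point masses has rank at most $2n$, as in Prony's classical method. The difficulty is that (4) controls only positive powers of the variable used below, so our matrices are triangular truncations of moment matrices. We rescale them so that the truncation has a small effect, wherever the points lie.

*Proof of Theorem 2.* Define
$$
r=\Big\lceil\frac{\Lambda}{72\ln(L\Lambda)}\Big\rceil,\qquad
D=\Big\lfloor\frac{(L-1)\tau}{2\pi}\Big\rfloor+1,\qquad
\mu=\frac1{4Lr^3}.
$$
Then $L\tau/(4\pi)\le D\le L\tau$. Also $r\le\Lambda$, so $1/\mu\le(L\Lambda)^3$, and therefore
$$
\mu^{-2(r-1)}\le\epsilon^{-1/12}. \tag{6}
$$

Fix $j$ and use the notation of Lemma 4. We will prove that $n>rD/4$. Suppose instead that $n\le rD/4$. Then $n+\tau+1\le\frac54rL\tau$, and so
$$
\eta\le7rL\tau\,\epsilon^{2/3}. \tag{7}
$$

*Step 1: moments.* Put $v_\nu=\sin(u_\nu/r)$ and $\zeta_\nu=e^{2\pi it_\nu/\tau}$. For $1\le p\le r$, the binomial theorem gives
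$$
\sin^p(u/r)=\sum_lc_le^{iy_lu},\qquad|y_l|\le1,\qquad\sum_l|c_l|=1 .
$$
Differentiating at $u=0$ shows that $\sum_liy_lc_l=\delta_{p1}/r$. We combine the inequalities (4) with these weights, at the frequency $\omega=2\pi q/\tau$. For all integers $1\le p\le r$ and $|q|<D$, this gives
$$
\Big|\sum_\nu\sigma_\nu v_\nu^p\,\zeta_\nu^q-\frac\tau r\,\delta_{p1}\delta_{q0}\Big|\le\eta . \tag{8}
$$

*Step 2: an approximate identity.* For each $\nu$, define an $r\times r$ matrix $P_\nu$ and a $D\times D$ matrix $Q_\nu$ by
$$
(P_\nu)_{pp'}=\begin{cases}v_\nu^{\,1+p-p'}\mu^{-(p-p')},&p\ge p',\\0,&p<p',\end{cases}
\qquad\qquad(Q_\nu)_{qq'}=\zeta_\nu^{\,q-q'} .
$$
The matrix $Q_\nu$ has rank one and trace norm $D$. By (8),
$$
\sum_\nu\sigma_\nu P_\nu\otimes Q_\nu=\frac\tau rI+E, \tag{9}
$$
where every entry of $E$ has modulus at most $\eta\mu^{-(r-1)}$.

We have $L\sqrt D\le(L^3\tau)^{1/2}\le\epsilon^{-1/2}$ and $r^{5/2}\le\mu^{-(r-1)}$. Using Lemma 1(3), then (7) and (6), we obtain
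$$
\|E\|_1\le(rD)^{3/2}\eta\,\mu^{-(r-1)}
\le7\tau D\,r^{5/2}L\sqrt D\,\epsilon^{2/3}\mu^{-(r-1)}
\le7\tau D\,\epsilon^{1/12}\le\frac{\tau D}4 . \tag{10}
$$
The last inequality uses $\epsilon\le e^{-40}$.

*Step 3: each $P_\nu$ is close to rank one.* We claim that $P_\nu=P_\nu'+P_\nu''$, where $P'_\nu$ has rank at most one and the entries of $P''_\nu$ have modulus at most $\mu$.

If $|v_\nu|\le\mu$, every entry of $P_\nu$ already has modulus at most $\mu$, and we take $P'_\nu=0$.

If $|v_\nu|>\mu$, put $(P'_\nu)_{pp'}=v_\nu(v_\nu/\mu)^{p-p'}$ for all $p,p'$. This matrix has rank one. It differs from $P_\nu$ only where $p<p'$, and there its entries have modulus $|v_\nu|(\mu/|v_\nu|)^{p'-p}\le\mu$. This proves the claim.

By Lemma 1(3) and the assumption $2n\le rD/2$,
$$
\Big\|\sum_\nu\sigma_\nu P''_\nu\otimes Q_\nu\Big\|_1\le2n\,r^{3/2}\mu\,D\le\frac{D^2}{8L}\le\frac{\tau D}8 . \tag{11}
$$

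*Step 4: the contradiction.* The matrix $\Gamma=\sum_\nu\sigma_\nu P'_\nu\otimes Q_\nu$ has size $rD$ and rank at most $2n\le rD/2$. Lemma 1(4), together with (9)–(11), gives
$$
\frac{\tau D}2\le\Big\|\frac\tau rI-\Gamma\Big\|_1\le\frac{\tau D}8+\frac{\tau D}4,
$$
which is impossible.

Hence each of the $L$ terms occurs more than $rD/4$ times, and
$$
N_{\exp}>\frac{LrD}4\ge\frac{L^2\tau\Lambda}{16\pi\cdot72\,\ln(L\Lambda)}\ge\frac{L^2\tau\Lambda}{4000\ln(L\Lambda)} .\qquad∎
$$

Combining the two theorems gives the optimal exponent.

**Corollary 1.** There are absolute constants $c,C>0$ such that, under the hypotheses of Theorem 2 and for $L\tau\ge\Lambda$,
$$
c\,\frac{L^2\tau\Lambda}{\ln(L\Lambda)}\le N^*(L,\tau,\epsilon)\le C\,L^2\tau\Lambda\ln^3\Lambda .
$$
For fixed $L$, it follows that $N^*=\tau\,(\ln(1/\epsilon))^{1+o(1)}$ as $\epsilon\to0$, uniformly in this range of $\tau$.

*Proof.* The lower bound is Theorem 2. For the upper bound, apply Theorem 1 with $A_j=-iH_j/L$ and $T=L\tau$. Since $1+T\le1/\epsilon$, we have $\Lambda\le\ell\le2\Lambda$, and thus $T+\ell\le3T$. ∎

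**Remark 2.** Take $L=2$ and $\epsilon=1/(8\tau)$, and let $\tau\to\infty$. A product formula in the sense of Definition 3 needs $\Omega(\tau\ln\tau/\ln\ln\tau)$ exponentials, whereas $\tau+\ln(1/\epsilon)=O(\tau)$. So these formulas cannot reach the joint scaling in time and precision of quantum signal processing [11].

### 3.3.1 Application to the Ising Hamiltonian

The example in [10] is the transverse-field Ising chain on $n$ spins, with $L=2n-1$, $\tau=n$ and $\epsilon=10^{-3}$. The bound obtained there is $n^3e^{O(\sqrt{\ln n})}$. From the same data, Theorem 1 gives
$$
N_{\exp}=O\big(n^3\ln n\,(\ln\ln n)^3\big).
$$
This estimate also holds at the much smaller error $\epsilon=1/(8n^4)$. At that precision, Theorem 2 shows that no formula chosen from $L$, $\tau$ and $\epsilon$ alone, and valid for all Hamiltonians with those parameters, has length $o(n^3)$. Analyses that use the locality of the chain do better and reach $n^{2+o(1)}$ gates [3, 4, 12]. Theorem 2 shows that some such additional information is necessary.

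# 4. Related Work and Open Problems

The closest earlier work is [12]. It introduced polygon cancellation for product formulas, identified the obstacle of non-integer step counts, and overcame it with nonuniform meshes of second-order steps. Its main theorem has been formalized in Lean [20], and a version for time-dependent Hamiltonians is reported in [13]. The contributions of the present work are the fractional-power formula of Lemma 3, the two-level construction that lowers the exponent from $4/3$ to $1$, and the lower bound.

Polylogarithmic dependence on the precision is also available outside the class of product formulas. Multiproduct formulas [8] combine several product formulas with the help of auxiliary qubits. Extrapolation [19] and randomized error compensation [18] estimate expectation values from many circuits. Theorem 2 does not apply to these methods.

Earlier lower bounds are of a different kind. The query bounds $\Omega(t)$ of [1] and $\Omega(\ln(1/\epsilon)/\ln\ln(1/\epsilon))$ of [2] hold for all quantum algorithms. Their product is not a lower bound in that generality, because of [11]. Theorem 2 shows that it is one for product formulas. The bounds of [5, 21] concern general circuits, those of [7] concern the cost of implementing Trotter steps, and those of [6] concern the error of Trotter's formula itself.

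Several questions remain open.

1. For fixed $L$, the two sides of Corollary 1 differ by a factor of order $(\ln\ln(1/\epsilon))^4$. For growing $L$, the lower bound also loses a factor $\ln L$.
2. Theorem 2 requires $\epsilon\le1/(L^3\tau)$. It does not decide whether $O(\tau)$ exponentials suffice when $\epsilon$ is constant.
3. At constant time, the bounds are $O(\ell^2)$ and $\Omega(\ell/\ln\ell)$, so the optimal exponent is not known there.
4. We use only the norms of the terms. We do not retain the refinement of [12] for nearly commuting terms, and we do not improve its depth bound for local Hamiltonians.

Finally, the results are asymptotic. The constants have not been optimized, and we make no claim about performance at practical values of $t$ and $\epsilon$.
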